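\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Sig{\varSigma}
\def\veps{\varepsilon}
\def\dH{\,d\mathcal{H}}
\def\one{\mathbf{1}}

\title{The optimal tail inequality for quadratic forms\\ of subgaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, the largest probability
with which a positive semidefinite quadratic form in a subgaussian random
vector can exceed a given level.
If the corresponding Gaussian probability is $1-\Phi(\sqrt{2t})$ with
$t\ge1$, the answer lies between $e^{-t}/11$ and $2e^{-t}$.
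We also find its exact asymptotics as $t\to\infty$, uniformly in the
matrix, the mean and the dimension.
\end{abstract}

\section{Introduction}

Fix a nonzero matrix $A\in\R^{m\times n}$, a vector $\mu\in\R^n$ and a
number $\sigma>0$, and put $\Sig:=A^\top A$.
We write $\|\cdot\|$ for the Euclidean and spectral norms, $z$ for a
standard Gaussian vector with density $\phi_n$, and $\phi,\Phi$ for the
standard normal density and distribution function.
A random vector $x$ in $\R^n$ is \emph{subgaussian} with parameters
$(\mu,\sigma)$ if
\begin{equation}\label{eq:subg}
\E\bigl[\exp(\alpha^\top(x-\mu))\bigr]\le\exp(\sigma^2\|\alpha\|^2/2)
\qquad\text{for all }\alpha\in\R^n .
\end{equation}
We call it \emph{standard} subgaussian if the parameters are $(0,1)$.
The best tail inequality for $\|Ax\|^2$ that follows
from~\eqref{eq:subg} is, by definition,
\[
S(u):=\sup\bigl\{\Pr[\|Ax\|^2\ge u] : x\text{ satisfies~\eqref{eq:subg}}\bigr\}.
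\]
Its Gaussian counterpart is
\[
p(u):=\Pr[Q(z)\ge u],\qquad\text{where}\quad Q(y):=\|A(\mu+\sigma y)\|^2 .
\]
Clearly $S(u)\ge p(u)$.
The known upper bound is the following.

\begin{proposition}[\citealp{HKZ12}]\label{prop:hkz}
If $x$ satisfies~\eqref{eq:subg}, then
$\E[e^{\eta\|Ax\|^2}]\le\E[e^{\eta Q(z)}]$ for all $\eta\ge0$. Hence
\begin{equation}\label{eq:chernoff}
S(u)\le e^{-T(u)},\qquad
T(u):=\sup_{\eta\ge0}\bigl\{\eta u-\log\E[e^{\eta Q(z)}]\bigr\}.
\end{equation}
In particular, when $\mu=0$ and $t>0$,
\[
\Pr\Bigl[\|Ax\|^2>\sigma^2\bigl(\tr(\Sig)+2\sqrt{\tr(\Sig^2)t}+2\|\Sig\|t\bigr)\Bigr]\le e^{-t}.
\]
\end{proposition}

In this note we find $S(u)$ up to universal constant factors for all $A$,
$\mu$, $\sigma$ and $u$, and up to a factor $1+o(1)$ as $p(u)\to0$.
Even the fully optimized bound~\eqref{eq:chernoff} turns out to be too
large by an unbounded factor.
The right answer is the Gaussian perimeter of the ellipsoid $\{Q<u\}$, and
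its order is $p(u)\sqrt{\log(1/p(u))}$.

\subsection*{Tail inequalities under the subgaussian condition}

The inequality of \citet{HanWri71} treats vectors with independent
coordinates.
For projections of Rademacher vectors, \citet{Pin94} bounded the tail by a
constant multiple of the Gaussian tail; our lower bound shows that no such
comparison follows from~\eqref{eq:subg} alone.

Proposition~\ref{prop:hkz} needs no independence.
It is proved by averaging~\eqref{eq:subg} over a Gaussian $\alpha$, an
instance of the method of mixtures \citep{Rob70}.
Related bounds hold under a local form of~\eqref{eq:subg}
\citep{SpoZhi13} and in Hilbert spaces \citep{MolSch23}.
For $A=I$, \citet{LPC25}, following \citet{AltTal22}, average over a
sphere instead, and they describe Proposition~\ref{prop:hkz} as the
tightest existing result.
The subgaussian comparison theorem \citep{vH25,SonTal26} covers all convex
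functions of $x$.
However, it dilates the Gaussian vector by a constant, and so loses a
constant factor in the exponent.

Our starting point is that the Laplace transform of $x$, restricted to the
tail event, is a subsolution of an elliptic equation whose symbol is the
quadratic form.
The Laplace transform of the Gaussian surface measure on the ellipsoid
solves the same equation.
The maximum principle and the Gaussian isoperimetric inequality then
compare the two.
We also rely on the perimeter bound of \citet{Kan11}, and on the
convexity of Gaussian quantiles due to \citet{Ehr83}, which we use in the
manner of \citet{GMRS17}.
These standard results are stated in Appendix~\ref{app:standard}.

\section{Positive semidefinite quadratic forms}

Let $\mathcal H$ denote surface measure (counting measure if $n=1$), and
let $\Gamma(K):=\int_{\partial K}\phi_n\dH$ be the Gaussian perimeter of
$K$.
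If $p(u)>1/2$, then $1/2<S(u)\le1$.
The next theorem covers all other levels.

\begin{theorem}\label{thm:main}
Let $t\ge0$, define $u$ by $p(u)=1-\Phi(\sqrt{2t})$, and let
$K:=\{y:Q(y)<u\}$. Then
\begin{equation}\label{eq:perimeter}
\frac{e^{-t}}{11}\ \le\ \frac{\sqrt{2\pi}\,\Gamma(K)}{11}\ \le\ S(u)\ \le\ \sqrt{2\pi}\,\Gamma(K).
\end{equation}
If $t>1/2$, then
\begin{equation}\label{eq:reverse}
\sqrt{2\pi}\,\Gamma(K)\le\sqrt{\frac{4t}{2t-1}}\;e^{-t}.
\end{equation}
In particular, if $x$ satisfies~\eqref{eq:subg} and $t\ge1$, then
\[
\Pr\bigl[\|Ax\|^2\ge u\bigr]\le2e^{-t}.
\]
\end{theorem}

\begin{remark}
Write $\asymp$ for equality up to universal constant factors.
Since $S\le1$, the theorem gives $e^{-t}/11\le S(u)\le e^{1-t}$ for all
$t\ge0$. Equivalently,
\[
S(u)\asymp p(u)\sqrt{\log(1/p(u))}\qquad\text{whenever }p(u)\le1/2 .
\]
The constant $\sqrt{2\pi}$ in the last inequality
of~\eqref{eq:perimeter} cannot be reduced; see Remark~\ref{rem:constants}.
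\end{remark}

\begin{remark}
The main theorem of \citet{GMRS17}, which they also credit to van Handel,
implies $p(u)\le1-\Phi(\sqrt{2T(u)})$.
Thus $e^{-t}\le e^{-T(u)}$, and for $t\ge1$ our bound is never more than
twice~\eqref{eq:chernoff}.
For a fixed $A$ and $\mu=0$, it is smaller than~\eqref{eq:chernoff} by a
factor of order $\sqrt t$ as $t\to\infty$.
Remark~\ref{rem:closed} gives the size of the gain in general.
\end{remark}

\begin{remark}
When $\mu=0$, indefinite forms are covered as well.
If $M$ is symmetric with positive part $M_+$, then
$x^\top Mx\le x^\top M_+x$, and equality holds once $x$ is projected onto
the range of $M_+$.
Projection preserves~\eqref{eq:subg}, so $M$ and $M_+$ have the same
worst-case upper tail.
\end{remark}

We first fix notation for all of the proofs.
Write $x=\mu+\sigma\xi$ with $\xi$ standard subgaussian, so that
$\|Ax\|^2=Q(\xi)$.
Restricting to the row space of $A$ changes none of $S$, $p$, $\Gamma(K)$.
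We may therefore assume that
\[
Q(y)=y^\top By+2b^\top y+Q(0),\qquad B:=\sigma^2\Sig\succ0,\quad b:=\sigma\Sig\mu .
\]
The sets $\{Q<r\}$, $r>0$, are then bounded ellipsoids.
For $\alpha\in\R^n$, decompose
\[
Q(\alpha+z)-\E[Q(\alpha+z)]=L_\alpha+W,\qquad
L_\alpha:=\nabla Q(\alpha)^\top z,\quad W:=z^\top Bz-\tr(B).
\]
Put $\tau:=\var(W)=2\tr(B^2)$ and
$V_\alpha:=\var(Q(\alpha+z))=\|\nabla Q(\alpha)\|^2+\tau$.
For $r>0$, define
\begin{gather*}
f_\alpha(r):=\int_{\{Q=r\}}\frac{\phi_n(y-\alpha)}{\|\nabla Q(y)\|}\dH,\qquad
\Gamma_\alpha(r):=\int_{\{Q=r\}}\phi_n(y-\alpha)\dH,\\
J_\alpha(r):=\int_{\{Q=r\}}\|\nabla Q(y)\|\,\phi_n(y-\alpha)\dH .
\end{gather*}
By the coarea formula, $f_\alpha$ is the density of $Q(\alpha+z)$; it is
positive and continuous on $(0,\infty)$.
The divergence theorem, applied to $\phi_n(y-\alpha)\nabla Q(y)$ on
$\{Q\ge r\}$, gives
\begin{equation}\label{eq:J}
J_\alpha(r)=\E\bigl[(L_\alpha+2W)\one\{Q(\alpha+z)\ge r\}\bigr].
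\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Pr[Q(\alpha+z)<u]=1/2$, then $K-\alpha$ has Gaussian measure $1/2$.
The isoperimetric inequality~(G1) then gives
$\Gamma_\alpha(u)\ge1/\sqrt{2\pi}$.
So Lemma~\ref{lem:max} applies with $\psi\equiv\sqrt{2\pi}$, and
$S(u)\le\sqrt{2\pi}\,\Gamma(K)$.
Inequality~\eqref{eq:reverse} is Lemma~\ref{lem:reverse} with
$s=\sqrt{2t}$, and the first inequality in~\eqref{eq:perimeter} is~(G1).

It remains to construct a vector with a large tail.
Let $\nu$ be the measure $\sqrt{2\pi}\,\phi_n\dH$ on $\partial K$, and let
$\nu^-$ be its reflection through the origin.
By Kane's bound~(G2),
\[
\int e^{\alpha^\top y}\,d\nu=\sqrt{2\pi}\,e^{\|\alpha\|^2/2}\,\Gamma_\alpha(u)\le2e^{\|\alpha\|^2/2}.
\]
In particular $(\nu+\nu^-)/(4e)$ has mass less than one.
Put the remaining mass at the origin, and let $\xi$ have the resulting
law. Then
\[
\E[e^{\alpha^\top\xi}]=1+\Delta(\alpha),\qquad
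\Delta(\alpha):=\frac1{2e}\int\bigl(\cosh(\alpha^\top y)-1\bigr)\,d\nu\le e^{\|\alpha\|^2/2-1}.
\]
If $\|\alpha\|^2\ge2$, the last expression is at most
$e^{\|\alpha\|^2/2}-1$.
The ratio $\Delta(\alpha)/\|\alpha\|^2$ is nondecreasing along rays, and
it is at most $1/2$ when $\|\alpha\|^2=2$.
Hence $\Delta(\alpha)\le\|\alpha\|^2/2$ for $\|\alpha\|^2\le2$.
Thus $\xi$ is standard subgaussian.
Finally, $\Pr[Q(\xi)\ge u]\ge\sqrt{2\pi}\,\Gamma(K)/(4e)$, and $4e<11$.
\end{proof}

The first of the two lemmas used above is the comparison principle behind
all our general upper bounds.

\begin{lemma}\label{lem:max}
Suppose that $p(u)\le1/2$, and let $K=\{Q<u\}$.
Let $\psi\ge0$ be a continuous function on $\partial K$ such that
\[
\int_{\partial K}\psi(y)\,\phi_n(y-\alpha)\dH\ge1
\qquad\text{whenever}\quad\Pr[Q(\alpha+z)<u]=1/2 .
\]
Then $S(u)\le\int_{\partial K}\psi\,\phi_n\dH$.
\end{lemma}

\begin{proof}
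A bounded convex set that misses the origin has Gaussian measure less
than $1/2$, so $Q(0)<u$.
Let $\xi$ be standard subgaussian, and define the smooth functions
\[
M(\alpha):=\E\bigl[e^{\alpha^\top\xi}\one\{Q(\xi)\ge u\}\bigr],\qquad
N(\alpha):=\int_{\partial K}e^{\alpha^\top y}\psi(y)\phi_n(y)\dH .
\]
Consider the following operator in the variable $\alpha$:
\[
\mathcal L:=\sum_{i,j}B_{ij}\partial_i\partial_j+2b^\top\nabla+Q(0)-u .
\]
It satisfies $\mathcal Le^{\alpha^\top y}=(Q(y)-u)e^{\alpha^\top y}$.
Therefore $\mathcal LM\ge0$ and $\mathcal LN=0$ everywhere.

The set $E:=\{\alpha:\Pr[Q(\alpha+z)<u]\ge1/2\}$ is compact and contains
the origin.
On its boundary the probability equals $1/2$, so there
\[
M(\alpha)\le e^{\|\alpha\|^2/2}\le e^{\|\alpha\|^2/2}\int_{\partial K}\psi(y)\phi_n(y-\alpha)\dH=N(\alpha).
\]
Suppose that $M-N$ had a positive maximum on $E$.
It would be attained at an interior point, where the gradient vanishes and
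the Hessian is negative semidefinite.
At that point $\mathcal L(M-N)\le(Q(0)-u)(M-N)<0$, a contradiction.
Hence $M(0)\le N(0)$, which is the claim.
\end{proof}

The second lemma is a reverse isoperimetric inequality for ellipsoids.

\begin{lemma}\label{lem:reverse}
Define $h$ by $\Pr[Q(z)\le h(s)]=\Phi(s)$. For all $s>1$,
\[
\Gamma_0(h(s))\le\sqrt{\frac{2s^2}{s^2-1}}\;\phi(s).
\]
\end{lemma}

\begin{proof}
The function $h$ is continuously differentiable, with
$f_0(h(s))h'(s)=\phi(s)$, and it is convex by~(G3).
Also $h(s)=O(s^2)$ as $s\to\infty$, because $Q(z)$ has an exponential
tail. Put
\[
k(s):=h(s)-\E[Q(z)],\qquad
F(s):=\int_s^\infty k(y)\phi(y)\,dy=\E\bigl[(L_0+W)\one\{Q(z)\ge h(s)\}\bigr].
\]
The map $z\mapsto-z$ fixes $W$ and changes the sign of $L_0$.
So for every $c\in\R$,
\[
2\E\bigl[L_0\one\{W+L_0\ge c\}\bigr]
=\E\bigl[L_0\bigl(\one\{W+L_0\ge c\}-\one\{W-L_0\ge c\}\bigr)\bigr]\ge0 .
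\]
By~\eqref{eq:J}, it follows that $J_0(h(s))\le2F(s)$.
Now~(G1) and Cauchy--Schwarz give, for all $s$,
\begin{equation}\label{eq:cs}
\phi(s)^2\le\Gamma_0(h(s))^2\le f_0(h(s))\,J_0(h(s))\le\frac{2\phi(s)F(s)}{h'(s)} .
\end{equation}
In particular $\phi h'\le2F$. Consequently, for $s\ge0$,
\[
\frac{d}{ds}\Bigl(s\phi(s)k(s)-(s^2-1)F(s)\Bigr)=s\bigl(\phi(s)h'(s)-2F(s)\bigr)\le0 .
\]
The function being differentiated tends to zero at infinity, so it is
nonnegative for $s\ge0$.
By~(G3), $k(s)\le h(s)-h(0)\le sh'(s)$.
Thus $F(s)\le s^2\phi(s)h'(s)/(s^2-1)$ for $s>1$.
Substitute this into~\eqref{eq:cs}.
\end{proof}

\subsubsection*{Example: least squares with subgaussian noise}

Take a fixed design with $n$ observations and rank $d$, and a noise vector
$\veps$ that is subgaussian with parameters $(0,\sigma)$.
The excess loss of least squares is $R=\|\Pi\veps\|^2/n$, where $\Pi$ is
an orthogonal projection of rank $d$.
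Let $\chi_d$ be the density of the norm of a standard Gaussian vector in
$\R^d$.
For $r^2\ge d$ we have $p(\sigma^2r^2)\le1/2$ by~(G3).
Theorem~\ref{thm:main} and Stirling's formula then give
\[
\Pr\Bigl[R\ge\frac{\sigma^2r^2}{n}\Bigr]\le\sqrt{2\pi}\,\chi_d(r)
\le\frac{\sqrt{2d}}{r}\cdot\Bigl(\frac{r^2}{d}\Bigr)^{d/2}e^{-(r^2-d)/2}.
\]
The right side is $\sqrt{2d}/r$ times the bound~\eqref{eq:chernoff}.

In this isotropic case, the spherical average of \citet{AltTal22} and
\citet{LPC25} even yields the exact worst case.
Let $\Psi(\lambda):=\E[e^{\lambda U_1}]$, where $U$ is uniform on the unit
sphere of $\R^d$. Then
\[
S(\sigma^2r^2)=\min\Bigl\{1,\ \inf_{\lambda>0}\frac{e^{\lambda^2/2}-1}{\Psi(\lambda r)-1}\Bigr\}.
\]
Indeed, a standard subgaussian $\xi$ in $\R^d$ has
$\E[\Psi(\lambda\|\xi\|)-1]\le e^{\lambda^2/2}-1$, and Markov's inequality
gives the upper bound.
Equality holds for the vector that equals $rU$ with the displayed
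probability and is zero otherwise.

\section{Exact asymptotics}

Let $\Lambda(\eta):=\log\E[e^{\eta Q(z)}]$.
For $u>\E[Q(z)]$, let $\eta=\eta(u)\in(0,1/(2\|B\|))$ solve
$\Lambda'(\eta)=u$, so that $T:=T(u)=\eta u-\Lambda(\eta)$. Put
\[
D:=(I-2\eta B)^{-1},\qquad a:=2\eta Db ,
\]
and let $w_1,\dotsc,w_n\ge0$ be the eigenvalues of $D-I$.
The tilted density $e^{\eta Q-\Lambda(\eta)}\phi_n$ is that of
$\mathcal N(a,D)$, and $T$ is its relative entropy with respect to
$\phi_n$. Thus
\[
2T=\|a\|^2+\sum_i\bigl(w_i-\log(1+w_i)\bigr).
\]
Define $\kappa>0$ by
\[
\kappa^2:=\|a\|^2+\sum_i\frac{w_i^2(1+2w_i)}{2(1+w_i)^2}.
\]
Below, $o(1)$ denotes a quantity that tends to zero as $t\to\infty$,
uniformly in $m$, $n$, $A$, $\mu$ and $\sigma$.
The letter $C$ denotes universal constants.

\begin{theorem}\label{thm:asymp}
Let $p(u)=1-\Phi(\sqrt{2t})$. As $t\to\infty$,
\[
S(u)=(1+o(1))\sqrt{2\pi}\,\kappa\,p(u)=(\theta+o(1))\,e^{-t},
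\qquad\text{where}\quad\theta:=\frac{\kappa}{\sqrt{2T}}\in\Bigl[1,\frac{\sqrt5}2\Bigr].
\]
\end{theorem}

\begin{remark}\label{rem:constants}
If $n=1$ and $\mu=0$, then $\theta\to1$ and
$\sqrt{2\pi}\,\Gamma(K)\sim e^{-t}$.
So the upper bound in~\eqref{eq:perimeter} is asymptotically attained.
If $\Sig=I$, $\mu=0$, $\sigma=1$, $u=3n$ and $n\to\infty$, then all
$w_i=2$ and $\theta^2=10/(9(2-\log3))$.
Here $\theta>1.11$, so the inequality $S(u)\le e^{-t}$, which holds for
linear forms, is false for quadratic forms.
We do not claim that the constants $2$ and $1/11$ in
Theorem~\ref{thm:main} are optimal, and we have no exact formula at fixed
$t$ for general $A$.
\end{remark}

\begin{remark}\label{rem:closed}
Theorem~\ref{thm:main} and Lemma~\ref{lem:tilt}(i) below give a
closed form for the order of $S$. For all $u>\E[Q(z)]$,
\[
S(u)\asymp\frac{1+\sqrt T}{1+\eta\sqrt{\Lambda''(\eta)}}\;e^{-T}.
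\]
For fixed $A$ and $\mu=0$, the denominator is of order $T$ as
$u\to\infty$.
\end{remark}

We record some relations between the parameters.
Write $\E_\eta$ for expectation under $y\sim\mathcal N(a,D)$, and put
$v:=\E_\eta[\|\nabla Q(y)\|^2]$ and $\omega^2:=\Lambda''(\eta)$.
Since $Ba+b=Db$, direct computation gives
\[
\eta^2v=\|a\|^2+\sum_i\frac{w_i^2}{1+w_i},\qquad
\eta^2\tau=\sum_i\frac{w_i^2}{2(1+w_i)^2},\qquad
\eta^2\omega^2=a^\top Da+\sum_i\frac{w_i^2}2 .
\]
Hence $\kappa^2=\eta^2(v-\tau)$ and $\tau\le v/2$.
As functions of $w$, the summands in $\kappa^2$ and in $2T$ vanish at
zero, and the ratio of their derivatives is $1+w/(1+w)^2\in[1,5/4]$.
This proves the bounds on $\theta$.
Since also $\max_iw_i\le C(1+T)$, we obtain
\begin{equation}\label{eq:params}
2T\le\kappa^2\le\eta^2v\le2\kappa^2\le5T,\qquad
2T\le\eta^2\omega^2\le(1+\max_iw_i)\,\eta^2v\le C(1+T)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
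By Lemma~\ref{lem:density}, $u>\E[Q(z)]$ when $t$ is large.
The two asymptotic expressions agree by Lemma~\ref{lem:tilt}(i), since
$p(u)=(1+o(1))e^{-t}/\sqrt{4\pi t}$. Put
\[
s:=\sqrt{v-\tau}=\kappa/\eta .
\]
Note that $s^2\ge\max\{\tau,v/2\}$, that $\|B\|\le s/(2\kappa)$, and that
$\kappa\to\infty$.

\emph{Upper bound.}
We apply Lemma~\ref{lem:max} to a multiple of
$\|\nabla Q\|+(s^2-\tau)/\|\nabla Q\|$.
The integral of this function against $\phi_n(y-\alpha)\dH$ over
$\partial K$ is
\[
N_\alpha:=J_\alpha(u)+(s^2-\tau)f_\alpha(u).
\]
Suppose that $u$ is the median of $Q(\alpha+z)$, and let $c$ be the
constant of Lemma~\ref{lem:density}.
If $\sqrt{V_\alpha}\le cs/2$, then $\tau\le V_\alpha\le s^2/4$ and
$f_\alpha(u)\ge c/\sqrt{V_\alpha}\ge2/s$.
So $N_\alpha\ge3s/2\ge2\phi(0)s$.
Otherwise $\|B\|/\sqrt{V_\alpha}\le1/(c\kappa)=o(1)$, and
Lemma~\ref{lem:clt} gives
\[
N_\alpha=(1+o(1))\,\phi(0)\,\frac{(V_\alpha+\tau)+(s^2-\tau)}{\sqrt{V_\alpha}}
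\ge(1+o(1))\,2\phi(0)s .
\]
On the other hand, by Lemma~\ref{lem:tilt}(ii) and~(iii),
\[
N_0=(1+o(1))\,\eta\,p(u)\,(v+s^2-\tau)=(1+o(1))\,2\eta s^2p(u).
\]
Lemma~\ref{lem:max} therefore yields
$S(u)\le(1+o(1))\,\kappa\,p(u)/\phi(0)$.

\emph{Lower bound.}
Fix $\veps\in(0,1/10)$, and consider the set
\[
G:=\bigl\{y:\ u\le Q(y)\le u+\veps/\eta,\ \ \bigl|\|\nabla Q(y)\|^2-v\bigr|\le\veps v\bigr\}.
\]
By Lemma~\ref{lem:tilt}(ii) and~(iii),
$\Pr[z\in G]=(1-e^{-\veps}+o(1))\,p(u)$.
We claim that for large $t$,
\begin{equation}\label{eq:shift}
\Pr[\alpha+z\in G]\le\beta:=(1+C\veps)\,\veps\,\phi(0)/\kappa
\qquad\text{for all }\alpha\in\R^n .
\end{equation}
Note that $\E[\|\nabla Q(\alpha+z)\|^2]=V_\alpha+\tau$, and put
$\delta:=|V_\alpha+\tau-v|=|V_\alpha-s^2|$.

Suppose first that $\delta\le2\veps v$.
Then $|V_\alpha-s^2|\le4\veps s^2$, so $\|B\|/\sqrt{V_\alpha}=o(1)$.
The coarea formula and Lemma~\ref{lem:clt} give
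\[
\Pr[\alpha+z\in G]\le\frac1{(1-\veps)v}\int_u^{u+\veps/\eta}J_\alpha(r)\,dr
\le\frac{\veps\,(\phi(0)+o(1))}{\eta\sqrt{V_\alpha}}\cdot\frac{V_\alpha+\tau}{(1-\veps)v}\le\beta .
\]

Suppose next that $\delta>2\veps v$.
The gradient of $\|\nabla Q\|^2$ is $4B\nabla Q$.
By the Poincar\'e inequality~(G4), the variance of
$\|\nabla Q(\alpha+z)\|^2$ is at most $16\|B\|^2(v+\delta)$.
When $\alpha+z\in G$, this random variable is at least $\delta/2$ away
from its mean.
So Chebyshev's inequality gives
\[
\Pr[\alpha+z\in G]\le\frac{64\|B\|^2(v+\delta)}{\delta^2}\le\frac{64\|B\|^2}{\veps^2v}\le\frac{16}{\veps^2\kappa^2},
\]
which is at most $\beta$ for large $t$.
This proves~\eqref{eq:shift}.

Let $\nu$ be the measure with density $\phi_n\one_G/\beta$.
By~\eqref{eq:shift}, $\int e^{\alpha^\top y}d\nu\le e^{\|\alpha\|^2/2}$
for all $\alpha$.
It is supported in $\{Q\ge u\}$, and its mass is
$(1+O(\veps)+o(1))\sqrt{2\pi}\,\kappa\,p(u)$, which tends to zero.
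Lemma~\ref{lem:complete} gives
$S(u)\ge(1-C\veps)\sqrt{2\pi}\,\kappa\,p(u)$ for large $t$.
Since $\veps$ was arbitrary, the proof is complete.
\end{proof}

The next lemma describes the Gaussian vector on the tail event.

\begin{lemma}\label{lem:tilt}
Let $u>\E[Q(z)]$ and $p(u)=1-\Phi(\sqrt{2t})$.
\begin{enumerate}
\item[(i)] $p(u)\asymp e^{-T}/(1+\eta\omega)$.
Consequently $1+t\asymp1+T$ and $\sqrt{2t}=\sqrt{2T}+o(1)$.
\item[(ii)] $f_0(r)=(1+o(1))\,\eta\,p(r)$, uniformly for $u\le r\le u+1/\eta$.
\item[(iii)] $J_0(u)=(1+o(1))\,\eta v\,p(u)$, and
$\E\bigl[\,|\|\nabla Q(z)\|^2-v|\bigm|Q(z)\ge u\bigr]=o(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under $\mathcal N(a,D)$, the variable $Y:=(Q-u)/\omega$ is a
standardized Gaussian quadratic form, so Lemma~\ref{lem:density} applies
to it. Changing measure gives
\[
p(u)=e^{-T}\,\E_\eta\bigl[e^{-\eta\omega Y}\one\{Y\ge0\}\bigr]\asymp\frac{e^{-T}}{1+\eta\omega}.
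\]
By~\eqref{eq:params}, $\log(1/p(u))=T+O(\log(2+T))$.
Also $\log(1/p(u))=t+O(\log(2+t))$, and the remaining claims follow.

(ii) Put $H(r):=\sqrt{2T(r)}$.
We have $T'=\eta$ and, by~\eqref{eq:params},
$T''=1/\omega^2\le\eta^2/(2T)$.
So $H$ is concave.
Thus $\eta(r)$ is nondecreasing, while $H'(r)=\eta(r)/H(r)$ is
nonincreasing.
Let $r_\pm$ solve $H(r_\pm)=H(u)\pm1$.
The two monotonicity properties give $\eta(r)=(1+o(1))\eta(u)$ on
$[r_-,r_+]$, and hence $|r_\pm-u|=(1+o(1))H(u)/\eta(u)$.

The function $g(r):=\Phi^{-1}(1-p(r))$ is concave by~(G3), and it equals
$H(r)+o(1)$ on $[r_-,r_+]$ by~(i).
Comparing $g'(u)$ with the slopes of the chords to $r_-$ and $r_+$ gives
$g'(u)=(1+o(1))\eta/H(u)$. Therefore
\[
\frac{f_0(u)}{p(u)}=g'(u)\,\frac{\phi(g(u))}{1-\Phi(g(u))}=(1+o(1))\,\eta .
\]
The same holds at each $r\in[u,u+1/\eta]\subset[r_-,r_+]$, where
$\eta(r)=(1+o(1))\eta(u)$.

(iii) Write $y=a+D^{1/2}\zeta$, so that $\zeta$ is standard Gaussian under
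$\E_\eta$. Put
\[
R_1:=2b^\top D^{1/2}\zeta,\qquad R_2:=\zeta^\top B\zeta-\tr(B).
\]
Both have mean zero and variance at most $v$ under $\E_\eta$.
With the polynomials $L_0$ and $W$ evaluated at $y$, we have
\begin{equation}\label{eq:identities}
L_0+2W=\eta v+2(Q-u)-R_1,\qquad
\eta\|\nabla Q\|^2=\eta v+2(Q-u)-2(R_1+R_2).
\end{equation}
Indeed, the linear and quadratic terms in $\zeta$ agree, using $Ba+b=Db$
and $D(I-2\eta B)=I$.
The means also agree, because Gaussian integration by parts gives
$\E_\eta[L_0+2W]=\E_\eta[y^\top\nabla Q-2\tr(B)]=\eta v$.

By~(i) and~\eqref{eq:params}, for large $t$ the law of $z$ given
$Q(z)\ge u$ has density at most $CT$ with respect to $\mathcal N(a,D)$.
By H\"older's inequality and~(G4), the conditional mean of $|R_j|$ is at
most $CT^{1/4}\sqrt v$.
By Lemma~\ref{lem:density} and~(i), the conditional mean of $Q-u$ is
\[
\frac{e^{-T}\omega}{p(u)}\,\E_\eta\bigl[Ye^{-\eta\omega Y}\one\{Y\ge0\}\bigr]\le\frac C\eta .
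\]
Both bounds are $o(\eta v)$, since $\eta^2v\ge2T$.
The claims now follow from~\eqref{eq:J} and~\eqref{eq:identities}.
\end{proof}

The last step turns a measure of small mass into a subgaussian law.

\begin{lemma}\label{lem:complete}
For each $\veps\in(0,1)$ there is $q_\veps>0$, independent of $n$, with
the following property.
Let $\nu$ be a measure on $\R^n$ of mass $q\le q_\veps$, such that
$\int e^{\alpha^\top y}d\nu\le e^{\|\alpha\|^2/2}$ for all $\alpha$.
Then $(1-\veps)\nu$ plus a suitable point mass is the law of a standard
subgaussian vector.
\end{lemma}

\begin{proof}
Put the missing mass at the point $y_0$ that makes the mean zero, and let
$\xi$ have the resulting law.
By Cauchy--Schwarz,
\[
\int e^{\lambda|\ell^\top y|}\,d\nu\le\sqrt{2q}\,e^{\lambda^2}
\qquad\text{for all unit vectors }\ell\text{ and all }\lambda\ge0 .
\]
So $\|y_0\|\le C\sqrt q\le1$ when $q$ is small.
Choose $\lambda_0$ such that $e^\lambda\le\veps e^{\lambda^2/2}$ for
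$\lambda\ge\lambda_0$.
If $\|\alpha\|\ge\lambda_0$, then
\[
\E[e^{\alpha^\top\xi}]\le(1-\veps)e^{\|\alpha\|^2/2}+e^{\|\alpha\|}\le e^{\|\alpha\|^2/2}.
\]
If $\|\alpha\|\le\lambda_0$, the inequalities
$e^r\le1+r+r^2e^{|r|}/2$ and $r^2\le2e^{|r|}$ give
\[
\E[e^{\alpha^\top\xi}]\le1+\frac{\|\alpha\|^2}2\Bigl(2\sqrt{2q}\,e^{(\lambda_0+1)^2}+\|y_0\|^2e^{\lambda_0}\Bigr).
\]
The expression in parentheses is at most one when $q$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Altschuler and Talwar(2022)]{AltTal22}
J.~M. Altschuler and K.~Talwar.
Concentration of the Langevin algorithm's stationary distribution.
arXiv:2212.12629, 2022.

\bibitem[Bogachev(1998)]{Bog98}
V.~I. Bogachev.
\emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[Borell(1975)]{Bor75}
C.~Borell.
The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30, 1975.

\bibitem[Ehrhard(1983)]{Ehr83}
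A.~Ehrhard.
Sym\'etrisation dans l'espace de Gauss.
\emph{Math. Scand.}, 53, 1983.

\bibitem[Gozlan et~al.(2017)]{GMRS17}
N.~Gozlan, M.~Madiman, C.~Roberto, and P.-M. Samson.
Deviation inequalities for convex functions motivated by the Talagrand
conjecture. arXiv:1706.08688, 2017.

\bibitem[Hanson and Wright(1971)]{HanWri71}
D.~L. Hanson and F.~T. Wright.
A bound on tail probabilities for quadratic forms in independent random
variables. \emph{Ann. Math. Statist.}, 42, 1971.

\bibitem[Hsu et~al.(2012)]{HKZ12}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
\emph{Electron. Commun. Probab.}, 17(52), 2012. arXiv:1110.2842.

\bibitem[Kane(2011)]{Kan11}
D.~M. Kane.
The Gaussian surface area and noise sensitivity of degree-$d$ polynomial
threshold functions. \emph{Comput. Complexity}, 20, 2011. arXiv:0912.2709.

\bibitem[Liu et~al.(2025)]{LPC25}
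Z.~Liu, S.~Power, and Y.~Chen.
A new proof of sub-Gaussian norm concentration inequality.
arXiv:2503.14347, 2025.

\bibitem[Mollenhauer and Schillings(2023)]{MolSch23}
M.~Mollenhauer and C.~Schillings.
On the concentration of subgaussian vectors and positive quadratic forms
in Hilbert spaces. arXiv:2306.11404, 2023.

\bibitem[Pinelis(1994)]{Pin94}
I.~Pinelis.
Extremal probabilistic problems and Hotelling's $T^2$ test under a
symmetry condition. \emph{Ann. Statist.}, 22, 1994.

\bibitem[Robbins(1970)]{Rob70}
H.~Robbins.
Statistical methods related to the law of the iterated logarithm.
\emph{Ann. Math. Statist.}, 41, 1970.

\bibitem[Song and Talagrand(2026)]{SonTal26}
A.~Song and M.~Talagrand.
A very short proof of the subgaussian convex-order comparison theorem.
arXiv:2610.07876, 2026.

\bibitem[Spokoiny and Zhilova(2013)]{SpoZhi13}
V.~Spokoiny and M.~Zhilova.
Sharp deviation bounds for quadratic forms.
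\emph{Math. Methods Statist.}, 22, 2013.

\bibitem[Sudakov and Tsirelson(1978)]{SudTsi78}
V.~N. Sudakov and B.~S. Tsirelson.
Extremal properties of half-spaces for spherically invariant measures.
\emph{J. Soviet Math.}, 9, 1978.

\bibitem[van Handel(2025)]{vH25}
R.~van Handel.
On the subgaussian comparison theorem. Preprint, 2025.

\end{thebibliography}

\appendix

\section{Standard Gaussian estimates}

\subsection{Isoperimetry, convexity and moments}\label{app:standard}

We use the following published results.
\begin{enumerate}
\item[(G1)] If $K$ is an open set with smooth boundary, then
$\Gamma(K)\ge\phi(\Phi^{-1}(\Pr[z\in K]))$ \citep{Bor75,SudTsi78}.
\item[(G2)] If $q$ is a polynomial of degree $d$, then
$\Gamma(\{q<0\})\le d/\sqrt{2\pi}$ \citep{Kan11}. We need only $d=2$.
\item[(G3)] If $q$ is convex, then
$r\mapsto\Phi^{-1}(\Pr[q(z)\le r])$ is concave \citep{Ehr83}.
For $q=Q$, the inverse function $h$ is therefore convex.
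Since $Q(z)$ has the law of $h(z_1)$, Jensen's inequality shows that the
median $h(0)$ is at most $\E[Q(z)]$.
\item[(G4)] If $q$ is a polynomial of degree at most two, then
$\E[q(z)^4]^{1/4}\le3\,\E[q(z)^2]^{1/2}$ (hypercontractivity).
For every polynomial $q$, $\var(q(z))\le\E[\|\nabla q(z)\|^2]$
(Poincar\'e inequality). See \citet{Bog98}.
\end{enumerate}

\subsection{Densities of Gaussian quadratic forms}

The next two lemmas are routine consequences of these results.

\begin{lemma}\label{lem:density}
There is a universal constant $c\in(0,1)$ with the following property.
For any $A$, $\mu$ and $\sigma$, the density of
$Y:=(Q(z)-\E[Q(z)])/\sqrt{\var(Q(z))}$ is at most $1/c$ on $[0,\infty)$,
and it is at least $c$ on $[0,c]$ and at the median of $Y$.
\end{lemma}

\begin{proof}
By~(G4) and H\"older's inequality, $\E[|Y|]\ge1/9$.
So $\E[Y_+]=\E[Y_-]\ge1/18$.
With $\delta:=1/36$, Cauchy--Schwarz then shows that $\Pr[Y\ge\delta]$ and
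$\Pr[Y\le-\delta]$ are both at least $\delta^2$.
Thus the concave increasing function $g(y):=\Phi^{-1}(\Pr[Y\le y])$ is
bounded on $[-\delta,\delta]$ by a universal constant.
Concavity gives $g'\le(g(0)-g(-\delta))/\delta$ on $[0,\infty)$.

By Chebyshev's inequality, there is a universal $y_1>1$ with
$g(y_1)\ge g(\delta)+1$.
So $g'\ge1/y_1$ at all points $y\le\delta$ where $g$ is finite.
These points include the median, by~(G3).
The density of $Y$ is $\phi(g)g'$, and the claims follow.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $r_\alpha$ be the median of $Q(\alpha+z)$.
As $\|B\|/\sqrt{V_\alpha}\to0$, uniformly in all other parameters, each of
\[
\sqrt{V_\alpha}\,f_\alpha(r_\alpha),\qquad
\frac{\sqrt{V_\alpha}}{V_\alpha+\tau}\,J_\alpha(r_\alpha),\qquad
\frac{\sqrt{V_\alpha}}{V_\alpha+\tau}\,\sup_{r>0}J_\alpha(r)
\]
tends to $\phi(0)$.
\end{lemma}

\begin{proof}
It suffices to argue along sequences for which
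$\tau/V_\alpha\to\lambda\in[0,1]$.
Diagonalize $B$, with eigenvalues $\rho_j$, and write
$L_\alpha=\sum_j\ell_jz_j$ and $V=V_\alpha$.
For fixed $s_1,s_2\in\R$, the logarithm of
$\E[\exp(i(s_1L_\alpha+s_2W)/\sqrt V)]$ is
\[
-\sum_j\biggl(\frac12\log\Bigl(1-\frac{2is_2\rho_j}{\sqrt V}\Bigr)+\frac{is_2\rho_j}{\sqrt V}
+\frac{s_1^2\ell_j^2/(2V)}{1-2is_2\rho_j/\sqrt V}\biggr)
=-\frac{s_1^2(V-\tau)+s_2^2\tau}{2V}+O\Bigl(\frac{\|B\|}{\sqrt V}\Bigr).
\]
So $(L_\alpha,W)/\sqrt V$ converges in law to a pair $(L',W')$ of
independent centered normal variables with variances $1-\lambda$ and
$\lambda$.

Take levels $r$ with
$(r-\E[Q(\alpha+z)])/\sqrt V\to y\in[-\infty,\infty]$.
Second moments are bounded, so~\eqref{eq:J} gives
\[
J_\alpha(r)/\sqrt V\to\E\bigl[(L'+2W')\one\{L'+W'\ge y\}\bigr]=(1+\lambda)\phi(y).
\]
Every sequence of levels has a subsequence of this kind, and $y=0$ for
$r=r_\alpha$.
This proves the two claims about $J_\alpha$.

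Finally, the concave functions
$g(y):=\Phi^{-1}(\Pr[L_\alpha+W\le y\sqrt V])$ converge pointwise to the
identity.
Their derivatives therefore converge to one, uniformly on compact sets.
Evaluating the density $\phi(g)g'$ at the standardized median proves the
claim about $f_\alpha$.
\end{proof}

\end{document}
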